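\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\allowdisplaybreaks

\title{A Short Proof of the Congruences for the SPT-Functions
from Groups B, F, G, and J}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Partitions, smallest parts function, congruences, Bailey pairs,
rank, crank, theta functions}
\subjclass[2020]{Primary 11P81, 11P83, 33D15}

\begin{document}

\begin{abstract}
Jennings-Shaffer proved fifteen congruences modulo $3$, $5$, and $7$ for seven
spt-type functions, and showed that an spt-crank explains each of them. We give
a short proof of all the congruences together with their spt-crank
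explanations. The proof uses no rank or crank dissections, no modular
functions, and no machine computation. Its main step is to multiply by three
fixed theta series and invert a matrix of order at most three. Dyson's rank
conjectures modulo $5$ and $7$, on which the original proof depends, are proved
along the way.
\end{abstract}

\maketitle

\section{Introduction}

Andrews' function $\spt(n)$ \cite{Andrews} is the total number of smallest
parts in the partitions of $n$. Thus the partitions $3$, $2+1$, and $1+1+1$
give $\spt(3)=5$. This article concerns some relatives of $\spt(n)$ that are
built from Bailey pairs. For $|q|<1$ and $0\le n\le\infty$ we write
\[
(a;q)_n=\prod_{0\le j<n}(1-aq^j),\qquad
(a_1,\dots,a_k;q)_n=(a_1;q)_n\cdots(a_k;q)_n .
\]
Two sequences $\alpha$ and $\beta$ form a Bailey pair relative to $(1,Q)$ when
\[
\beta_n=\sum_{k=0}^n\frac{\alpha_k}{(Q;Q)_{n-k}(Q;Q)_{n+k}} .
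\]
Given such a pair $X$, with $Q=q$ or $q^2$, and a product $P_X$, the associated
spt-crank-type function is
\[
S_X(z,q)=\frac{P_X}{(z,z^{-1};Q)_\infty}
\sum_{n\ge1}(z,z^{-1};Q)_nQ^n\beta^X_n
=\sum_{n\ge1}\sum_{m\in\Z}M_X(m,n)z^mq^n .
\]
Its spt-type function is $\spt_X(n)=\sum_mM_X(m,n)$. These functions, modeled
on the spt-crank of \cite{AGL}, were studied by Jennings-Shaffer
\cite{JS1,JS} and by Garvan and Jennings-Shaffer \cite{GJ}.

Let $p$ be prime, let $\zeta$ be a primitive $p$th root of unity, and let
$M_X(k,p,n)$ be the sum of the $M_X(m,n)$ with $m\equiv k\pmod p$. In all our
examples this is a finite sum of integers. The coefficient of $q^n$ in
$S_X(\zeta,q)$ is $\sum_{k=0}^{p-1}M_X(k,p,n)\zeta^k$. Since
$\Phi_p(w)=1+w+\dots+w^{p-1}$ is irreducible, this coefficient vanishes exactly
when the $p$ integers $M_X(k,p,n)$ are equal, and then $p$ divides $\spt_X(n)$.

In \cite{JS} fifteen congruences are obtained in this way, from six series
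identities and seven complete dissections. That proof draws on conjugate Bailey
pairs, the rank dissections of Atkin and Swinnerton-Dyer \cite{AS}, the crank
dissections of Garvan \cite{G88}, and three identities on $\Gamma_1(98)$ that
are checked by computer. We know of no other proof of the whole list. As noted
in \cite{JS}, the congruence for $J1$ was first proved by Patkowski. The four
congruences for $B2$, without their spt-crank explanations, also follow from
Ramanujan's congruences and \cite[Theorem 2.1]{G10}, which rests on relations
between rank and crank moments.

We show that the required coefficients vanish without computing the others.
Two earlier ideas are essential. Garvan \cite{G20} multiplied the rank
generating function by theta functions, sifted the exponents of the products,
and solved the resulting linear equations. The rank half of our Lemma
\ref{LemmaSupport} can be read off from two identities in
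\cite[Section 2]{G20}, which he derives from a theorem of Bradley-Thrush.
More recently Li, Lin, and Zang \cite[Section 4]{LLZ} proved Dyson's
conjectures bijectively, matching unions of consecutive rank classes by means of
a quadratic non-residue condition. Our Lemma \ref{LemmaInvert} and the rank half
of Proposition \ref{PropIntervals} adapt their argument to generating
functions. Their construction corresponds to theta series whose coefficients
have period $p+3$. What we add is that the series of period $8$ serve for all
three primes, and that they apply to the crank and to $S_{F3}(z,q)$ as well as
to the rank. We prove everything that we take from these papers.

The next section gives the definitions, the results, and the classical formulas
that we assume.

\section{Preliminaries and Statement of Results}

The seven functions of \cite{JS} come from the following Bailey pairs of Slater
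\cite{Slater1,Slater2}. In each case $\alpha_0=\beta_0=1$, and the table is for
$n\ge1$.
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|c|c|c|c}
X&Q&P_X&\beta^X_n&\alpha^X_n\\ \hline
B2&q&(q;q)_\infty&\dfrac{q^n}{(q;q)_n}&(-1)^nq^{3n(n-1)/2}(1+q^{3n})\\
F3&q^2&(q;q)_\infty&\dfrac{q^{-n}}{(q;q)_{2n}}&q^n+q^{-n}\\
G4&q^2&\dfrac{(q^2;q^2)_\infty^2}{(q;q)_\infty}
 &\dfrac{(-1)^nq^{n^2}}{(q^4;q^4)_n(-q;q^2)_n}&(-1)^nq^{n(n-1)/2}(1+q^n)\\
AG4&q^2&P_{G4}&q^{-2n}\beta^{G4}_n&(-1)^nq^{n(n-3)/2}(1+q^{3n})\\
J2&q&\dfrac{(q;q)_\infty^2}{(q^3;q^3)_\infty}
 &\dfrac{(q^3;q^3)_{n-1}}{(q;q)_{2n}(q;q)_{n-1}}&\text{see below}\\
J3&q&P_{J2}&q^n\beta^{J2}_n&\text{see below}\\
J1&q&P_{J2}&(1+q^n)\beta^{J2}_n&\text{see below}
\end{array}
\]
The three pairs from group $J$ share the values
$\alpha_{3k}=(-1)^kq^{3k(3k-1)/2}(1+q^{3k})$ for $k\ge1$, while
\begin{equation}\label{AlphaJ}
\alpha^{J1}_{3k\pm1}=0,\qquad
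\alpha^{J2}_{3k\pm1}=(-1)^{k+1}q^{1+9k(k\pm1)/2},\qquad
\alpha^{J3}_{3k\pm1}=(-1)^{k+1}q^{3k(3k\pm1)/2}.
\end{equation}

Our goal is Theorem 2.1 of \cite{JS}, which reads as follows.

\begin{theorem}\label{TheoremCongruences}
We have $\spt_X(n)\equiv0\pmod p$ in each of the following cases.
\[
\begin{array}{c|cc|ccc|cc|ccc}
X&B2&B2&F3&F3&F3&G4&AG4&J1&J2&J3\\ \hline
p&5&7&3&5&7&5&5&3&3&3\\
n\bmod p&1,4&1,5&0&0,4&0,4,6&4&4&2&0&1
\end{array}
\]
\end{theorem}

We prove it in a stronger form.

\begin{theorem}\label{TheoremVanishing}
Let $X$, $p$, and $n$ be as in Theorem \ref{TheoremCongruences}, and let
$\zeta$ be a primitive $p$th root of unity. Then the coefficient of $q^n$ in
$S_X(\zeta,q)$ is zero.
\end{theorem}

By the argument in the introduction, this yields Theorem
\ref{TheoremCongruences} and also the spt-crank explanation
\cite[Corollary 2.4]{JS}.

\begin{corollary}\label{CorollaryCranks}
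For $X$, $p$, and $n$ as in Theorem \ref{TheoremCongruences} and for every $k$,
we have $M_X(k,p,n)=\frac1p\spt_X(n)$.
\end{corollary}

Apart from Slater's pairs we quote only the following formulas. Throughout,
$z=w^2$. Jacobi's triple product identity \cite{GR} is used in the three forms
\begin{align*}
t(z,q)&:=(zq,z^{-1}q,q;q)_\infty
 =\sum_{j\ge0}(-1)^j(z^{-j}+\dots+z^j)q^{j(j+1)/2},\\
f(z,q)&:=(zq,z^{-1}q,q^2;q^2)_\infty=\sum_{j\in\Z}(-1)^jz^jq^{j^2},\\
g(w,q)&:=(w+w^{-1})(-zq,-z^{-1}q,q;q)_\infty
 =\sum_{j\text{ odd}}w^jq^{(j^2-1)/8},
\end{align*}
and in Euler's special case
$q^{1/24}(q;q)_\infty=\sum_{d\in\Z}(-1)^dq^{(6d+1)^2/24}$.
The $q$-Gauss sum \cite{GR} is
\begin{equation}\label{Gauss}
\sum_{n\ge0}\frac{(a,b;q)_n}{(q,c;q)_n}\Big(\frac c{ab}\Big)^n
=\frac{(c/a,c/b;q)_\infty}{(c,c/ab;q)_\infty}\qquad(|c/ab|<1).
\end{equation}
Bailey's Lemma \cite{Bailey}, with parameters $z$ and $z^{-1}$, gives
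\begin{equation}\label{BaileyLemma}
S_X(z,q)=\frac{P_X}{(Q;Q)_\infty^2}
\sum_{n\ge0}\frac{Q^n\alpha^X_n}{(1-zQ^n)(1-z^{-1}Q^n)}
-\frac{P_X}{(z,z^{-1};Q)_\infty}.
\end{equation}
Lastly, the crank generating function has the classical partial fraction
expansion (see \cite[Section 7]{G88})
\begin{equation}\label{Crank}
C(z,q):=\frac{(q;q)_\infty}{(zq,z^{-1}q;q)_\infty}
=\frac{1-z}{(q;q)_\infty}\sum_{n\in\Z}\frac{(-1)^nq^{n(n+1)/2}}{1-zq^n}.
\end{equation}

We take as the definition of the rank generating function
\begin{equation}\label{Rank}
R(z,q):=\frac{1-z}{(q;q)_\infty}\sum_{n\in\Z}\frac{(-1)^nq^{n(3n+1)/2}}{1-zq^n}.
\end{equation}
Both $R$ and $C$ lie in $\Z[z,z^{-1}][[q]]$ and equal $1/(q;q)_\infty$ at
$z=1$. Replacing $n$ by $-n$ shows that both are unchanged by
$z\mapsto z^{-1}$.

Section 3 introduces the three theta series. Theorem \ref{TheoremVanishing} is
then proved for $B2$ in Section 4, for $F3$ in Section 5, for $G4$ and $AG4$ in
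Section 6, and for group $J$ in Section 7. Section 8 has a few closing
comments.

\section{Proof of Series Identities}

We work in $\Q[w,w^{-1}][[q^{1/8}]]$ and write $[x]=(w^x-w^{-x})/(w-w^{-1})$.
Set
\[
T_1=q^{1/8}t(z,q),\qquad T_2=q^{1/8}t(z,-q),\qquad
T_3=q^{1/2}(w+w^{-1})\,t(z^2,q^4).
\]
The series for $t$ gives
\[
T_i=\sum_{x\ge1}\epsilon_i(x)[x]q^{x^2/8},\qquad
\big(\epsilon_i(x)\big)_{1\le i,x\le3}=
\begin{pmatrix}1&0&-1\\1&0&1\\0&1&0\end{pmatrix},
\]
where each $\epsilon_i$ is extended to an odd function on $\Z$ of period $8$.
We put
\[
I_3=\{1\},\qquad I_5=\{2,3\},\qquad I_7=\{1,2,3\}.
\]
The first lemma says that at a primitive $p$th root of unity the $T_i$ can be
combined into a single term, using coefficients that do not disturb exponents
modulo $p$.

\begin{lemma}\label{LemmaInvert}
Let $p\in\{3,5,7\}$ and $1\le b\le(p-1)/2$. There are
$\lambda_i\in\Q[[q^{p/8}]]$ such that
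\[
\sum_{i\in I_p}\lambda_iT_i\equiv[b]q^{b^2/8}\pmod{\Phi_p(w)}.
\]
\end{lemma}

\begin{proof}
Modulo $\Phi_p(w)$, the function $[x]$ is odd and has period $p$. Hence
\[
T_i\equiv\sum_{b=1}^{(p-1)/2}a_{ib}\,[b]q^{b^2/8},\qquad
a_{ib}=\sum_{x\in b+p\Z}\epsilon_i(x)q^{(x^2-b^2)/8}\in\Z[[q^{p/8}]].
\]
The constant term of $a_{ib}$ is $\epsilon_i(b)$. With $i\in I_p$, these
constant terms form a square matrix of determinant $1$, $1$, $-2$ for $p=3$,
$5$, $7$ respectively. So $(a_{ib})$ is invertible over $\Q[[q^{p/8}]]$.
\end{proof}

Each product $T_i$ contains the factor $(zq^2,z^{-1}q^2;q^2)_\infty$.
Cancelling it gives
\begin{equation}\label{TimesCrank}
\begin{gathered}
T_1C(z,q^2)=q^{1/8}(q;q)_\infty f(z,q),\qquad
T_2C(z,q^2)=q^{1/8}(-q;-q)_\infty f(z,-q),\\
T_3C(z,q^2)=q^{1/2}(q^4;q^4)_\infty\, g(w,q^2).
\end{gathered}
\end{equation}

\begin{lemma}\label{LemmaSupport}
Let $i\in\{1,2,3\}$. If $w^kq^e$ occurs in $T_iC(z,q^2)$, then $24e-2-6k^2$ is
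a perfect square. If $w^kq^e$ occurs in $T_iR(z,q^2)$, then $24e-2+6k^2$ is a
perfect square.
\end{lemma}

\begin{proof}
Expand \eqref{TimesCrank} by Euler's formula and the series for $f$ and $g$.
Then $24e-2-6k^2$ has the form $(6d+1)^2$ for $i=1,2$, and $4(6d+1)^2$ for
$i=3$.

For the rank take $0<q<1$, and let
$\theta(w)=(w-w^{-1})T_i=\sum_{x\in\Z}\epsilon_i(x)w^xq^{x^2/8}$. By
\eqref{Rank},
\[
-(q^2;q^2)_\infty T_iR(z,q^2)
=\sum_{d\in\Z}(-1)^dq^{3d^2+d}\,\frac{w\,\theta(w)}{1-w^2q^{2d}} .
\]
For $q<|w|<1$ the expansion of the left side in $w$ and $q$ converges
absolutely, and the sum on the right converges locally uniformly. We may
therefore extract the coefficient of $w^k$ term by term. The product for
$\theta(w)$ vanishes whenever $w^2$ is an integral power of $q^2$. So each term
on the right is holomorphic for all $w\ne0$, and its Laurent series may be found
by taking $|w|$ small and expanding the denominator geometrically. The
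coefficient of $w^k$ is thus
\[
\sum_{d\in\Z}\ \sum_{\substack{y\ge1\\ y\text{ odd}}}
(-1)^d\epsilon_i(k-y)q^{(k-y)^2/8+dy+3d^2}
=\sum_{\substack{y\ge1\\ y\text{ odd}}}\epsilon_i(k-y)q^{(k-y)^2/8-y^2/12}
\sum_{d\in\Z}(-1)^dq^{(6d+y)^2/12}.
\]
The interchange is valid because $y^2/8+dy+3d^2$ is positive definite. The last
inner sum is even in $y$ and changes sign under $y\mapsto y+6$. Hence it is zero
when $3\mid y$, and otherwise it is $\pm q^{1/12}(q^2;q^2)_\infty$ by Euler's
formula. After cancelling $(q^2;q^2)_\infty$, every exponent $e$ that remains
satisfies
\[
24e-2=3(k-y)^2-2y^2=(y-3k)^2-6k^2 .\qedhere
\]
\end{proof}

\section{Coefficients of $S_{B2}(z,q)$}

We first express $S_{B2}$ through $R$ and $C$, as is done in
\cite[Section 4]{JS}. Written as a bilateral sum, \eqref{BaileyLemma} is
\[
S_{B2}(z,q)=\frac1{(q;q)_\infty}\sum_{n\in\Z}
\frac{(-1)^nq^{n(3n-1)/2}}{(1-zq^n)(1-z^{-1}q^n)}
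-\frac{C(z,q)}{(1-z)(1-z^{-1})}.
\]
We insert
\[
\frac1{(1-zq^n)(1-z^{-1}q^n)}
=1+\frac{q^n}{z-z^{-1}}\left(\frac{z^2}{1-zq^n}-\frac{z^{-2}}{1-z^{-1}q^n}\right)
\]
and use Euler's formula, \eqref{Rank}, and $R(z^{-1},q)=R(z,q)$. The result is
\begin{equation}\label{B2RankCrank}
S_{B2}(z,q)=1+\frac{(z-1+z^{-1})R(z,q)-C(z,q)}{(1-z)(1-z^{-1})}.
\end{equation}

Fix $p\in\{5,7\}$ and $n\ge1$. Let $r_m$ be the sum of the coefficients of
$z^jq^n$ in $R(z,q)$ over $j\equiv m\pmod p$, and define $c_m$ in the same way
from $C(z,q)$. Then
\begin{equation}\label{Symmetry}
r_{-m}=r_m,\qquad c_{-m}=c_m,\qquad
\sum_{m\bmod p}r_m=\sum_{m\bmod p}c_m .
\end{equation}

\begin{proposition}\label{PropIntervals}
Fix $1\le b\le(p-1)/2$ and put $D^\pm(m)=48n-2+3b^2\pm6(2m+b-1)^2$. There is a
number $K$, independent of $m$, such that
\begin{align*}
r_m+\dots+r_{m+b-1}&=K\quad\text{whenever $D^+(m)$ is not a square modulo $p$,}\\
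c_m+\dots+c_{m+b-1}&=K\quad\text{whenever $D^-(m)$ is not a square modulo $p$.}
\end{align*}
\end{proposition}

\begin{proof}
By Lemma \ref{LemmaInvert} we can write
$[b]q^{b^2/8}=\sum_i\lambda_iT_i+\Phi_p(w)H(w,q)$. Let $Y$ be $R$ or $C$.
Multiply by $Y(w^2,q^2)$ and reduce modulo $w^p-1$. As
$w\Phi_p(w)\equiv\Phi_p(w)$, we get
\[
[b]q^{b^2/8}Y(w^2,q^2)\equiv\sum_{i\in I_p}\lambda_iT_iY(w^2,q^2)
+\Phi_p(w)\frac{H(1,q)}{(q^2;q^2)_\infty}\pmod{w^p-1}.
\]
Now take the coefficient of $w^{2m+b-1}q^{2n+b^2/8}$, reading powers of $w$
modulo $p$. On the left we obtain the stated sum of $b$ terms, since
$[b]=w^{b-1}+w^{b-3}+\dots+w^{1-b}$. The last term on the right contributes a
number $K$ that depends on neither $m$ nor $Y$. The sum over $i$ contributes
nothing under the stated condition. This follows from Lemma \ref{LemmaSupport},
because multiplying $w^kq^e$ by powers of $q^{p/8}$ and $w^p$ does not change
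$24e-2\pm6k^2$ modulo $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremVanishing} for $B2$]
The non-squares are $2,3$ modulo $5$ and $3,5,6$ modulo $7$. Proposition
\ref{PropIntervals} gives the equalities below. The last column lists the value
of $D^\pm(m)$ for each of the sums in turn.
\[
\begin{array}{c|c|c|l|l}
p&n\bmod p&b&\text{equalities}&D^\pm(m)\bmod p\\ \hline
5&4&1&r_0=r_1=c_0=c_2&3,2,3,2\\
 & &2&r_0+r_1=r_2+r_3=c_1+c_2&3,2,3\\ \hline
7&5&1&r_0=r_1=c_0=c_2&3,6,3,5\\
 & &2&r_1+r_2=r_3+r_4=c_0+c_1=c_3+c_4&3,5,6,5\\
 & &3&r_{-1}+r_0+r_1=r_2+r_3+r_4&6,5\\ \hline
5&1&2&r_1+r_2=r_2+r_3=c_0+c_1=c_2+c_3&2,3,2,3\\ \hline
7&1&1&r_1=r_2=r_3&3,5,6\\
 & &2&r_2+r_3=c_0+c_1=c_2+c_3&5,3,6
\end{array}
\]
Put $a=r_1$ and recall \eqref{Symmetry}. The first block gives $2a=2r_2$, and
the second gives $3a=r_2+(a+r_2)$. In both cases $r_2=a$, and the remaining
equalities show that every $r_m$ and every $c_m$ equals $a$. So $q^n$ has
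coefficient zero in both $R(\zeta,q)$ and $C(\zeta,q)$, and hence in
$S_{B2}(\zeta,q)$ by \eqref{B2RankCrank}.

Now let $n\equiv1\pmod p$. We need $c_2=c_3$. For $p=5$ this is part of
\eqref{Symmetry}. For $p=7$ we argue as in \cite{G88}, starting from the
identity of products
\[
(q^7;q^7)_\infty C(\zeta,q)=t(\zeta^2,q)\,t(\zeta^3,q).
\]
We have $j(j+1)/2+k(k+1)/2\equiv1\pmod7$ only when, up to order, $j\equiv0,6$
and $k\equiv1,5\pmod 7$. At any primitive seventh root of unity $z$, the $j$th
and $k$th terms of $t(z,q)$ then have coefficients $\pm1$ and
$\pm(z^{-1}+1+z)$, with signs independent of $z$. So the terms $(j,k)$ and
$(k,j)$ of the product together have coefficient $\pm\xi$, where
$\xi=2+\zeta^2+\zeta^3+\zeta^4+\zeta^5$. It follows that
$\sum_{m\bmod 7} c_m\zeta^m$ is an integer multiple of $\xi$, whence $c_2=c_3$.

For either prime the table now says that $r_m=a$ for $m\not\equiv0$, that
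$c_m=a$ for $m\not\equiv0,\pm1$, and that $c_0+c_1=2a$. Comparing the totals in
\eqref{Symmetry} gives $c_1=r_0$. The coefficient of $q^n$ is therefore $r_0-a$
in $R(\zeta,q)$ and $(r_0-a)(\zeta-1+\zeta^{-1})$ in $C(\zeta,q)$. These cancel
in \eqref{B2RankCrank}.
\end{proof}

\section{Coefficients of $S_{F3}(z,q)$}

Let $F=(1-z)(1-z^{-1})S_{F3}(z,q)$. The series defining $S_{F3}$ is summed by
\eqref{Gauss} with base $q^2$ and $(a,b,c)=(z,z^{-1},q)$. This recovers the
product formula of \cite{JS} in the form
\[
F=C(z,q^2)\left(\frac{(zq,z^{-1}q;q^2)_\infty}{(q;q^2)_\infty}
-(q;q^2)_\infty\right).
\]
We multiply by $T_i$, apply \eqref{TimesCrank}, and regroup the factors. For
this we use $(u,-u;q^2)_\infty=(u^2;q^4)_\infty$, together with
\[
f(1,q)=(q;q)_\infty(q;q^2)_\infty,\qquad
\tfrac12g(1,q)=\frac{(q^2;q^2)_\infty}{(q;q^2)_\infty}
=(q^4;q^4)_\infty(-q;q^2)_\infty .
\]
Each of the six terms becomes a product of two theta series:
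\begin{align*}
q^{-1/8}T_1F&=f(z,q)^2-f(z,q)f(1,q)\\
 &=\sum_{j,k\in\Z}(-1)^{j+k}(z^{j+k}-z^j)q^{j^2+k^2},\\
q^{-1/8}T_2F&=f(1,-q)f(z^2,q^2)-f(z,-q)f(1,q^2)\\
 &=\sum_{j,k\in\Z}(-1)^k(z^{2k}-z^j)q^{j^2+2k^2},\\
q^{-1/8}T_3F&=\tfrac12q^{3/8}\big(g(w,-q)g(1,q^2)-g(1,-q)g(w,q^2)\big)\\
 &=\frac12\sum_{j,k\text{ odd}}(-1)^{(j^2-1)/8}(w^j-w^k)q^{(j^2+2k^2)/8}.
\end{align*}

\begin{proof}[Proof of Theorem \ref{TheoremVanishing} for $F3$]
Let $w$ be the $p$th root of unity with $w^2=\zeta$. The form $j^2+k^2$ has only
the trivial zero modulo $3$ and $7$, and $j^2+2k^2$ has only the trivial zero
modulo $5$ and $7$. So for $i\in I_p$, a term of the $i$th double sum whose
exponent lies in $\frac p8\Z$ has $j\equiv k\equiv0\pmod p$. Such a term is
zero. Thus $q^{-1/8}T_iF$ has no exponents in $\frac p8\Z$, and by Lemma
\ref{LemmaInvert} neither has $[b]q^{(b^2-1)/8}F$ for $1\le b\le(p-1)/2$. Since
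$[b]\ne0$, the coefficient of $q^n$ in $S_{F3}(\zeta,q)$ vanishes whenever
$8n\equiv1-b^2\pmod p$. These are the classes $0$ modulo $3$, the classes $0,4$
modulo $5$, and the classes $0,4,6$ modulo $7$.
\end{proof}

\section{Coefficients of $S_{G4}(z,q)$ and $S_{AG4}(z,q)$}

\begin{proof}[Proof of Theorem \ref{TheoremVanishing} for $G4$ and $AG4$]
Put $s=1$ for $X=G4$ and $s=0$ for $X=AG4$. We have $P_X=t(-1,q)$, and
\eqref{BaileyLemma} becomes
\[
S_X(z,q)=\frac1{(q;q)_\infty}\sum_{n\in\Z}
\frac{(-1)^nq^{n(n+1)/2}\,q^{sn}}{(1-zq^{2n})(1-z^{-1}q^{2n})}
-\frac{t(-1,q)}{(z,z^{-1};q^2)_\infty}.
\]
Let $z=\zeta$ be a primitive fifth root of unity. By partial fractions,
$u^s/((1-zu^2)(1-z^{-1}u^2))$ is a linear combination of the four functions
$1/(1-vu)$ with $v=\pm w,\pm w^{-1}$. By \eqref{Crank}, the first term above is
then a combination, with constant coefficients, of the four products
\[
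C(v,q)=\frac{t(-v,q)}{(\zeta q^2,\zeta^{-1}q^2;q^2)_\infty}.
\]
Hence there are constants $h_j$ with
\[
S_X(\zeta,q)
=\frac{\sum_{j\ge0}h_jq^{j(j+1)/2}}{(\zeta q^2,\zeta^{-1}q^2;q^2)_\infty}
=\frac{t(\zeta^2,q^2)\sum_{j\ge0}h_jq^{j(j+1)/2}}{(q^{10};q^{10})_\infty}.
\]
An exponent $e=j(j+1)/2+k(k+1)$ in the last numerator satisfies
$8e+3=(2j+1)^2+2(2k+1)^2$. If $e\equiv4\pmod5$, this forces $5\mid2k+1$. The
$k$th term of $t(\zeta^2,q^2)$ is then zero, because it contains the sum of
$2k+1$ consecutive powers of $\zeta^2$.
\end{proof}

\section{Coefficients of $S_{J1}(z,q)$, $S_{J2}(z,q)$, and $S_{J3}(z,q)$}

\begin{proof}[Proof of Theorem \ref{TheoremVanishing} for $J1$, $J2$, and $J3$]
Let $\zeta$ be a primitive cube root of unity. For $X$ in group $J$,
\eqref{BaileyLemma} reads
\[
(q^3;q^3)_\infty S_X(\zeta,q)
=\frac13-\frac{(q;q)_\infty^3}{3(q^3;q^3)_\infty}
+\sum_{n\ge1}\frac{(q^n-q^{2n})\alpha^X_n}{1-q^{3n}} .
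\]
For $X=J1$ the last sum is a series in $q^3$. The exponents in
$(q;q)_\infty^3=t(1,q)$ are triangular numbers, which are never $2$ modulo $3$.
This settles $J1$.

By definition $S_{J2}=S_{J1}-S_{J3}$ and $S_{J3}=S_{J1}-S_{J2}$. In these
differences everything cancels except the terms with $3\nmid n$, so
\[
(q^3;q^3)_\infty S_{J2}(\zeta,q)
=\sum_{3\nmid n}\frac{(q^{2n}-q^n)\alpha^{J3}_n}{1-q^{3n}},\qquad
(q^3;q^3)_\infty S_{J3}(\zeta,q)
=\sum_{3\nmid n}\frac{(q^{2n}-q^n)\alpha^{J2}_n}{1-q^{3n}}.
\]
By \eqref{AlphaJ} we have $\alpha^{J3}_n\in\Z[q^3]$ and
$\alpha^{J2}_n\in q\Z[q^3]$ in these sums. So the first has no exponent that is
$0$ modulo $3$, and the second has none that is $1$ modulo $3$.
\end{proof}

Theorem \ref{TheoremVanishing} is now proved in all fifteen cases, and with it
Theorem \ref{TheoremCongruences} and Corollary \ref{CorollaryCranks}.

\section{Concluding Remarks}

The route to the congruences in \cite{JS} passes through Theorems 2.2 and 2.3
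of that paper, which also give formulas for the coefficients that do not
vanish. We have bypassed those two theorems and do not claim new proofs of
them.

The first two blocks of the table in Section 4 show that the rank and the crank
are equidistributed modulo $5$ on the partitions of $5n+4$, and modulo $7$ on
the partitions of $7n+5$. So Sections 3 and 4 contain a proof of Dyson's
conjectures, first proved in \cite{AS}, and of their crank analogues from
\cite{G88}.

Lemma \ref{LemmaInvert} needs $(p-1)/2$ theta series, and the odd functions of
period $8$ provide three. This is why our method stops at $p=7$. It would be
interesting to know whether other periods give equally short proofs for the
functions from groups A, C, and E in \cite{JS1,GJ}.

\end{document}
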